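\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\usepackage[hidelinks]{hyperref}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{The growth rate of triple collisions\\on the random walk trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z_n$ count the simultaneous meetings, up to time $n$, of three independent random walks on the trace of a simple random walk in $\mathbb{Z}^4$. We prove an almost-sure invariance principle for $Z_n$. It shows that, for almost every trace, $Z_n/\sqrt{\log n}$ converges in law to a Gamma distribution of shape $4$, and it gives exact integral tests for the upper and lower envelopes of $Z_n$. This settles a conjecture of Croydon, Shiraishi and Watanabe. The same results hold in dimensions five and higher with normalisation $\log n$. We also prove their conjecture that two walks on the three-dimensional trace meet infinitely often.
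\end{abstract}

\tableofcontents

\section{Introduction}

Two independent random walks on a recurrent graph need not meet infinitely often \cite{KP}, although they do so under the conditions of \cite{BPS} or \cite{HP}. For three walks, infinitely many meetings require a graph that is very nearly one-dimensional; see \cite{CC,CDA,DNNS} for the case of combs. Croydon, Shiraishi and Watanabe \cite[Theorem 1.1]{CSW} proved that the trace of the four-dimensional simple random walk is such a graph. Their argument gives at least $c(\log n)^{1/2}$ triple collisions by time $n$ for infinitely many $n$. In \cite[Remark 1.2]{CSW} they asked for an upper bound valid at all times, and conjectured that $(\log n)^{1/2}$ is the true rate up to smaller corrections. On $\mathbb{Z}$, the number of triple collisions is the local time of a planar walk, a quantity whose study goes back to Erd\H{o}s and Taylor \cite{ET}; see \cite{CRR,NS} for functional limit theorems. No such reduction is available on the trace. In this article we find the rate, the limit law and the almost-sure envelopes for the trace in every dimension $d\geq4$.

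Let $S$ be a simple random walk on $\mathbb{Z}^d$ started from $0$, with law $P$ and expectation $E$. Its trace $\cG$ is the graph with vertices $S_k$ and edges $\{S_k,S_{k+1}\}$, $k\geq0$. Given $\cG$, let $X^1,X^2,X^3$ be independent discrete-time simple random walks on $\cG$ started from $0$. Write $P^\cG$ for their (quenched) law, and $\PP$ for the joint (annealed) law of $S$ and the three walks. Set
\[I_t:=\one_{\{X^1_t=X^2_t=X^3_t\}},\qquad Z_n:=\sum_{t=1}^nI_t.\]
Let $\alpha:=1/2$ if $d=4$ and $\alpha:=1$ if $d\geq5$. The normalising function is
\begin{equation}\label{gdef}
g(t):=\kappa(\log t)^\alpha,\qquad \kappa:=\frac{2^{1-\alpha}c_{\rm res}v_3}{\alpha\sqrt3\,\pi v_1^2}.
\end{equation}
The constants here lie in $(0,\infty)$ and are defined in Subsection \ref{prelim}: $c_{\rm res}$ is the leading coefficient of the mean resistance along the trace, and $v_k$ is the sum of the $k$th powers of the degrees per step of $S$.

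To describe the limit, let $(u_j)$ be the points of a Poisson process on $(0,\infty)$ of intensity $4\,du/u$, and let $(\mathsf{e}_j)$ be independent standard exponential variables. The process $\Gamma_u:=\sum_{u_j\leq u}u_j\mathsf{e}_j$ is non-decreasing, has independent increments, and satisfies
\begin{equation}\label{gammacf}
\EE e^{\ii\xi(\Gamma_v-\Gamma_u)}=\left(\frac{1-\ii\xi u}{1-\ii\xi v}\right)^4,\qquad 0\leq u\leq v.
\end{equation}
Thus $(\Gamma_{cu}/c)_{u\geq0}$ has the law of $\Gamma$ for each $c>0$, and $\Gamma_1$ has density $x^3e^{-x}/6$. Our main result is the following.

\begin{theorem}\label{main}
Let $d\geq4$. There exist a constant $\delta\in(0,1)$ and, on an extension of the annealed probability space, a copy of $\Gamma$ independent of $S$, such that almost-surely, for all large $n$,
\[\Gamma_{g(n)-g(n)^{1-\delta}}-g(n)^{1-\delta}\leq Z_n\leq\Gamma_{g(n)+g(n)^{1-\delta}}+g(n)^{1-\delta}.\]
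\end{theorem}

Because $\Gamma$ is independent of $S$, the consequences of this theorem are quenched. For a monotone function $\phi:[3,\infty)\to(0,\infty)$, put
\[J(\phi):=\int_3^\infty\frac{\phi(t)^4e^{-\phi(t)}}{t\log t}\,dt.\]

\begin{corollary}\label{cor}
Let $d\geq4$. For $P$-almost-every $\cG$, the following hold under $P^\cG$.

(a) The finite-dimensional distributions of $(Z_{\lfloor n^t\rfloor}/g(n))_{t>0}$ converge to those of $(\Gamma_{t^\alpha})_{t>0}$, and $E^\cG Z_n\sim4g(n)$.

(b) If $\phi\uparrow\infty$, then the probability that $Z_n>\phi(n)g(n)$ infinitely often is $0$ or $1$, according as $J(\phi)$ is finite or infinite.

(c) If $\phi\downarrow0$, then the probability that $Z_n<\phi(n)g(n)$ infinitely often is $0$ or $1$, according as $J(\phi)$ is finite or infinite.
\end{corollary}

\begin{remark}
(a) For $d=4$, the tests show that almost-surely
\[\limsup_{n\to\infty}\frac{Z_n}{\sqrt{\log n}\,\log\log\log n}=\kappa,\qquad
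\liminf_{n\to\infty}\frac{(\log\log n)^\gamma Z_n}{\sqrt{\log n}}=\begin{cases}0,&\gamma\leq1/4,\\ \infty,&\gamma>1/4.\end{cases}\]
This proves the conjecture of \cite[Remark 1.2]{CSW}. For $d\geq5$, the occurrence of infinitely many triple collisions was anticipated in \cite[Remark 1.4(b)]{CSW}.\\
(b) Some perturbation of time is necessary in Theorem \ref{main}, since $Z$ moves by unit steps, whereas a jump of $\Gamma$ at time $u$ has size of order $u$. We have not tried to optimise $\delta$.
\end{remark}

The shape $4$ comes from the end of the trace. At large scales $\cG$ resembles a half-line, and reflection makes a triple collision four times as likely for walks started at the end as for walks started in the bulk. After a collision at time $t$, the walks see the bulk for a further time of order $t$, and the end thereafter.

The proof has three ingredients. The first is a heat kernel upper bound that holds uniformly over polynomially large regions, which removes the need for the good sets of \cite{CSW}. The second is a local limit theorem with a rate, obtained by comparing Green operators. (A version without a rate is \cite[Corollary 1.4]{CS}; for rates on general resistance spaces, see \cite{Oishi}.) The third is an identity of Feynman--Kac type, which turns first moment estimates into a bound on conditional characteristic functions. In four dimensions, the one non-classical input is the estimate of the mean resistance in the preprint \cite{SW}, on which \cite{CSW} also relies.

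Our second theorem concerns three dimensions, and confirms the conjecture made in \cite[Remark 1.4(c)]{CSW}.

\begin{theorem}\label{three}
Let $d=3$. For $P$-almost-every $\cG$, it holds $P^\cG$-almost-surely that $X^1_n=X^2_n$ for infinitely many $n$.
\end{theorem}

\begin{remark}
Three walks meet finitely often when $d=3$, as do four walks in any dimension \cite[Remark 1.4(c),(d)]{CSW}. Since $\cG=\mathbb{Z}^d$ for $d\leq2$, the largest number of walks that meet infinitely often on $\cG$ is therefore two for $d\in\{2,3\}$, and three for every other $d$.
\end{remark}

Section \ref{geo} contains the geometric estimates, and Section \ref{hk} their consequences for the heat kernel. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{3coll}, and Theorem \ref{three} in Section \ref{2coll}.

Unless stated otherwise, $d\geq4$, and $c,C$ are positive constants depending only on $d$. For $n\geq3$, the symbol $\eps_n$ stands for $C(\log n)^{-c}$. All these constants may differ between appearances; for example, $(\log\log n)\eps_n\leq\eps_n$.

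\section{Volume and resistance bounds}\label{geo}

We need a one-sided estimate that holds with overwhelming probability, and a sharp two-sided estimate that holds with probability $1-\eps_N$. Both follow from subadditivity and the asymptotics of the mean resistance. Related block decompositions are used in \cite{SW} and \cite{AOS}; the latter describes the fluctuations of the resistance much more precisely than we require.

\subsection{Notation and preliminary results}\label{prelim}

Extend $S$ to a two-sided walk, still building $\cG$ from non-negative times only. Write $S[a,b]:=\{S_k:a\leq k\leq b\}$, and let $\cG_{a,b}$ be the trace of this part of the path. Define
\[v_k:=E\left[\deg_{\cG_{-\infty,\infty}}(0)^k\,\one_{\{S_i\neq0\text{ for all }i<0\}}\right].\]
For a connected graph $H$, let $\cE_H(f)$ be the sum of $(f(x)-f(y))^2$ over the edges $\{x,y\}$ of $H$. The effective resistance $R_H(x,y)$ is the least constant such that $(f(x)-f(y))^2\leq R_H(x,y)\cE_H(f)$ for all $f$. It is a metric, is at most the graph distance, and decreases when edges are added. If $H$ is finite and $a,z$ are vertices, then the voltage $f\geq0$ of the unit current from $a$ to $z$ satisfies
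\begin{equation}\label{voltage}
f(a)=\cE_H(f)=R_H(a,z),\qquad f(x)\leq R_H(x,z)\quad\text{for all }x.
\end{equation}
Set $R_n:=R_{\cG_{0,n}}(0,S_n)$.

We use the following facts from \cite[Theorem 1.2.1, Theorem 4.3.6 and Section 3.5]{Law}:
\begin{gather}
\sup_xP(S_n=x)\leq Cn^{-d/2},\label{lclt}\\
P(S[0,n]\cap S[2n,\infty)\neq\emptyset)\leq C/\log n\qquad(d\geq4),\label{longrange}\\
P(S[-n,0]\cap S[1,n]=\emptyset)\geq\begin{cases}cn^{-1/2},&d=3,\\c,&d\geq5.\end{cases}\notag
\end{gather}
(For $d\geq5$, \eqref{longrange} follows by summing \eqref{lclt}.) Each $k<n$ with $S[0,k]\cap S[k+1,n]=\emptyset$ gives a different edge separating $0$ from $S_n$ in $\cG_{0,n}$. Hence
\begin{equation}\label{cutlower}
ER_n\geq cn^{1/2}\quad(d=3),\qquad ER_n\geq cn\quad(d\geq5).
\end{equation}

\begin{lemma}\label{mean}
There is a constant $c_{\rm res}\in(0,\infty)$ such that, with $\Psi(n):=c_{\rm res}(\log n)^{\alpha-1}$,
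\[ER_n=n\Psi(n)(1+O(\eps_n)).\]
\end{lemma}
\begin{proof}
For $d=4$ this is \cite[Theorem 1.1]{SW}. Let $d\geq5$ (where linear growth is known \cite{Croy}). By subadditivity and \eqref{cutlower}, $ER_n/n$ converges to its infimum $c_{\rm res}>0$. By \eqref{lclt}, with probability at least $1-Cn^{-1/4}$ there are no $i\leq n\leq j$ with $j-i>\sqrt n$ and $S_i=S_j$. On this event, let $f_1$ and $f_2$ be the voltages \eqref{voltage} on $\cG_{0,n}$ and $\cG_{n,2n}$, with $z=S_n$ and with $a=0$ and $a=S_{2n}$, respectively. Both are at most $\sqrt n$ at the common vertices. So $(f_1-\sqrt n)_+$ and $-(f_2-\sqrt n)_+$ together define a function $f$ on $\cG_{0,2n}$, and
\[R_{2n}\geq2(f(0)-f(S_{2n}))-\cE_{\cG_{0,2n}}(f)\geq f_1(0)+f_2(S_{2n})-4\sqrt n.\]
Thus $ER_{2n}\geq2ER_n-Cn^{3/4}$. Iterating gives $ER_n/n\leq c_{\rm res}+Cn^{-1/4}$.
\end{proof}

In the next two proofs, given a block length $\ell$, we write $\rho_i$ for the resistance in $\cG_{(i-1)\ell,i\ell}$ between $S_{(i-1)\ell}$ and $S_{i\ell}$. These are independent copies of $R_\ell$, with values in $[0,\ell]$.

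\subsection{Volume lower bound}

\begin{lemma}\label{overwhelming}
For $m\geq2$, with probability at least $1-C\exp(-cm^{1/8})$,
\[\max_{0\leq i\leq m}R_{\cG_{0,m}}(0,S_i)\leq Cm\Psi(m)\qquad\text{and}\qquad|S[0,m]|\geq cm.\]
\end{lemma}
\begin{proof}
Assume $m$ is large, and let $\ell:=\lfloor m^{3/4}\rfloor$ and $L:=\lfloor m/\ell\rfloor$. The maximum is at most $\ell+\sum_{i\leq L}\rho_i$. This sum has mean at most $Cm\Psi(m)$. By Hoeffding's inequality, it exceeds its mean by $m\Psi(m)$ with probability at most $\exp(-cm^{1/4}/\log m)$.

Let $A_i:=S[(i-1)\ell+1,i\ell]$. By transience $E|A_i|\geq c\ell$, so Hoeffding's inequality gives $\sum_{i\leq L}|A_i|\geq cm$ outside an event of probability $e^{-cL}$. If $A$ is a set of at most $m$ sites, then by \eqref{lclt} a walk from any starting point spends an expected time at most $1+\sum_{k\geq1}\min\{1,Cmk^{-2}\}\leq C'\sqrt m$ in $A$. By Markov's inequality and the strong Markov property, this time exceeds $k\lceil2C'\sqrt m\rceil$ with probability at most $2^{-k}$. Take $k=\lceil m^{1/8}\rceil$ and $A=S[0,(i-1)\ell]$. Outside an event of probability $L2^{-k}$, each $A_i$ then has at most $Cm^{5/8}$ sites in common with the earlier blocks. Hence $|S[0,m]|\geq cm-Cm^{7/8}$.
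\end{proof}

\subsection{Approximation by an interval}

Let $H:=\cG_{0,N}$, and for a vertex $x$ of $H$ put $\sigma(x):=\min\{i\geq0:S_i=x\}$.

\begin{proposition}\label{regular}
There is a constant $\delta_1>0$ such that, with $\eta:=(\log N)^{-\delta_1}$, the following hold with probability at least $1-\eps_N$. For all $0\leq i,j\leq N$, $k\in\{1,3\}$ and $e\in\{0,1\}$,
\begin{gather}
\big|R_H(S_i,S_j)-|i-j|\Psi(N)\big|\leq\eta N\Psi(N),\label{regR}\\
\bigg|\sum_{x:\ \sigma(x)\leq j,\ \sigma(x)\equiv e\ ({\rm mod}\ 2)}\deg_H(x)^k-\frac{v_kj}2\bigg|\leq\eta N.\label{regV}
\end{gather}
\end{proposition}
We call a path of $N$ steps \emph{regular} if it satisfies \eqref{regR} and \eqref{regV}.
\begin{proof}
Assume $N$ is large, and let $L:=\lceil(\log N)^4\rceil$ and $\ell:=\lfloor N/L\rfloor$. By Kolmogorov's inequality, outside an event of probability $(\log N)^{-2}$, all the sums $\sum_{i\leq m}(\rho_i-E\rho_i)$, $m\leq L$, have modulus at most $N/\log N$. By the triangle inequality and Lemma \ref{mean}, we then have
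\begin{equation}\label{upperR}
R_H(S_i,S_j)\leq(|i-j|+\theta N)\Psi(N),\qquad0\leq i,j\leq N,
\end{equation}
where $\theta:=(\log N)^{-c}$ and $c$ is small. Since $R_N\leq N$, it follows that
\[E\big((1+\theta)N\Psi(N)-R_N\big)_+\leq(1+\theta)N\Psi(N)-ER_N+N(\log N)^{-2}\leq C\theta N\Psi(N).\]
So $R_N\geq(1-\sqrt\theta)N\Psi(N)$ with probability at least $1-C\sqrt\theta$. When this and \eqref{upperR} hold, we have for $i\leq j$ that
\[R_H(S_i,S_j)\geq R_N-R_H(0,S_i)-R_H(S_j,S_N)\geq(j-i-3\sqrt\theta N)\Psi(N).\]
This proves \eqref{regR}.

For \eqref{regV}, take instead $\ell:=\lceil\sqrt N\rceil$, and set
\[Y_i:=\one_{\{\sigma(S_i)=i\}}\deg_H(S_i)^k,\qquad Y_i':=\one_{\{S_i\notin S[i-\ell,i-1]\}}\deg_{\cG_{i-\ell,i+\ell}}(S_i)^k.\]
For $\ell\leq i\leq N-\ell$ these agree unless $S_m=S_i$ for some $m$ with $|m-i|\geq\ell$, which has probability at most $C/\ell$. For the same reason, $|EY_i'-v_k|\leq C/\ell$. The $Y_i'$ are bounded, and are independent when their indices differ by at least $2\ell$. So, for each $j$, the left-hand side of \eqref{regV} has mean at most $C(\ell+N/\ell+\sqrt{N\ell})\leq CN^{3/4}$. Apply Markov's inequality when $j$ is a multiple of $\lceil N/\log N\rceil$, and use the boundedness of $Y_i$ for the remaining $j$.
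\end{proof}

\section{Heat kernel bounds}\label{hk}

Let $K_n(x,y)$ be the $n$-step transition probability of the walk on $\cG$, let $p_n(x,y):=K_n(x,y)/\deg(y)$, and let $d_\cG$ be the graph distance. The main quantities in this section are
\[\chi_n(x):=\sum_yK_n(x,y)^3,\qquad U_n(x):=\sum_{s=1}^n\chi_s(x),\]
that is, the probability of a triple collision at time $n$, and the mean number of them by time $n$, for three walks started at $x$. Put $\beta:=g'$ and $r_n:=\sqrt{n/\Psi(n)}$, so that $\beta(n)$ is a constant multiple of $r_n^{-2}$. Finally, let $\cF_t$ be generated by the whole of $S$ and by the three walks up to time $t$.

\subsection{Upper bounds}

The first lemma is standard (cf.\ \cite{BCK,CH}), and holds for every infinite connected subgraph of $\mathbb{Z}^d$.

\begin{lemma}\label{determ}
Let $n\geq1$. If $H$ is a finite connected subgraph of $\cG$ containing $x$, then
\begin{equation}\label{ondiag}
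p_{2n}(x,x)\leq\frac4{|V(H)|}+\frac2n\max_{y\in V(H)}R_H(x,y).
\end{equation}
Moreover, $K_n(x,y)\leq Cn^{-1/2}$, so that $\chi_n(x)\leq C/n$. If $d_\cG(x,x')$ is even, then
\begin{equation}\label{holder}
|K_n(x,y)-K_n(x',y)|\leq Cd_\cG(x,x')^{1/2}n^{-3/4}.
\end{equation}
\end{lemma}
\begin{proof}
Let $f_m:=p_m(x,\cdot)+p_{m+1}(x,\cdot)$, and use the spectral theorem to write $p_m(x,x)=\int_{-1}^1\theta^m\nu(d\theta)$. For $m\geq2n$,
\begin{equation}\label{energy}
\cE_\cG(f_m)=\int(1-\theta)(1+\theta)^2\theta^{2m}\nu(d\theta)\leq\frac2np_{2n}(x,x).
\end{equation}
As $\cG$ is bipartite, $p:=p_{2n}(x,x)$ equals $f_{2n}(x)$. Some $y\in V(H)$ has $f_{2n}(y)\leq2/|V(H)|$, and so $p\leq2/|V(H)|+\sqrt{2pR_H(x,y)/n}$. This implies \eqref{ondiag}. Taking $H$ to be a simple path of length $\lceil\sqrt n\rceil$, and using
\begin{equation}\label{cs}
p_n(x,y)^2\leq p_{2\lfloor n/2\rfloor}(x,x)\,p_{2\lceil n/2\rceil}(y,y),
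\end{equation}
gives the second claim. By \eqref{energy}, the function $p_n(\cdot,y)+p_{n+1}(\cdot,y)$ therefore has energy at most $Cn^{-3/2}$. By parity, $p_n(\cdot,y)$ either agrees with this function at both $x$ and $x'$ or vanishes at both, which gives \eqref{holder}.
\end{proof}

It follows that the present positions of the walks have little effect on much later collisions. For $t\geq3$, define
\[\Delta_t:=\sum_{s>2t}\big|\EE[I_s\mid\cF_t]-\chi_s(0)\big|.\]

\begin{lemma}\label{forget}
We always have $\Delta_t\leq C\log t$, and $\PP(\Delta_t>C\log\log t)\leq Ct^{-2}$.
\end{lemma}
\begin{proof}
The Carne--Varopoulos bound \cite[Theorem 13.4]{LP} gives $K_t(0,x)\leq Ce^{-d_\cG(0,x)^2/2t}$. At most $(2t+1)^d$ sites can be reached in $t$ steps. So, if
\[D:=\max\big\{\sqrt t\log t,\ \max_id_\cG(0,X^i_t)\big\}\leq t,\]
then $P^\cG(D>\sqrt t\log t)\leq Ct^{-2}$, and also $\sum_xK_t(0,x)d_\cG(0,x)\leq C\sqrt t\log t$. Averaging \eqref{holder} over $x'$ with respect to $K_t(0,\cdot)$ yields, for $s>2t$,
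\[\sup_y|K_{s-t}(X^i_t,y)-K_s(0,y)|\leq CD^{1/2}s^{-3/4}.\]
Now $\EE[I_s\mid\cF_t]=\sum_y\prod_{i=1}^3K_{s-t}(X^i_t,y)$. Replace the factors by $K_s(0,y)$ one at a time. Each factor is a probability vector bounded by $Cs^{-1/2}$, so
\[\big|\EE[I_s\mid\cF_t]-\chi_s(0)\big|\leq Cs^{-1}\min\{1,(D^2/s)^{1/4}\}.\]
Summing gives $\Delta_t\leq C(1+\log(D^2/t))$.
\end{proof}

\begin{proposition}\label{uniform}
For $j\geq0$ and $n\geq3$, there is an event $\cU_{j,n}$, with $P(\cU_{j,n}^c)\leq Cn^{-2}$, on which every vertex $x$ with $|x-S_j|\leq n$ satisfies
\[\sup_yK_s(x,y)\leq C/r_s\quad\text{for }(\log n)^{20}\leq s\leq n,\qquad U_n(x)\leq Cg(n).\]
\end{proposition}
\begin{proof}
By \eqref{lclt}, outside an event of probability $Cn^{-2}$, each vertex within Euclidean distance $2n$ of $S_j$ is of the form $S_i$ with $i\geq0$ and $|i-j|\leq n^{d+2}$. For such an $i$, and $\frac13(\log n)^{20}\leq s\leq n$, apply Lemma \ref{overwhelming} and \eqref{ondiag} to $H=\cG_{i,i+m}$ with $m=\lceil r_s\rceil$. This gives
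\[p_{2s}(S_i,S_i)\leq C/m+Cm\Psi(m)/s\leq C/r_s,\]
except with probability $C\exp(-c(\log n)^{5/4})$. A union bound and \eqref{cs} prove the first claim. Hence $\chi_s(x)\leq C\beta(s)$ in the stated range of $s$. The smaller values of $s$ contribute at most $C\log\log n$ to $U_n(x)$.
\end{proof}

\subsection{A local limit theorem with a rate}

Let $q_\tau$ be the heat kernel of $d^2/du^2$ on $[0,1]$ with Neumann boundary conditions:
\begin{equation}\label{images}
q_\tau(u,v)=\frac1{\sqrt{4\pi\tau}}\sum_{k\in\mathbb{Z}}\left(e^{-(u-v+2k)^2/4\tau}+e^{-(u+v+2k)^2/4\tau}\right).
\end{equation}
For $\tau\leq1$, it is bounded by $C\tau^{-1/2}$ and has Lipschitz constant at most $C/\tau$. Write $K^H_n$ for the transition probabilities of the simple random walk on $H=\cG_{0,N}$, and set $M:=\sum_x\deg_H(x)$, $\mu(x):=\deg_H(x)/M$ and $T:=MN\Psi(N)$.

\begin{proposition}\label{llt}
Suppose that $N$ is large, $(S_i)_{0\leq i\leq N}$ is regular, and $\tau:=n/T\in(0,1]$. If $0\leq i\leq N$, $y\in V(H)$ and $n+i+\sigma(y)$ is even, then
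\[\left|\frac{K^H_n(S_i,y)}{2\mu(y)}-q_\tau\left(\frac iN,\frac{\sigma(y)}N\right)\right|\leq\eps_N\tau^{-3}.\]
\end{proposition}
\begin{proof}
Partition $[0,1]$ into intervals $J_x$ of length $\mu(x)$, arranged in increasing order of $\sigma(x)$, and identify $L^2(\mu)$ with the functions on $[0,1]$ that are constant on each $J_x$. By \eqref{regV}, $|u-\sigma(x)/N|\leq C\eta$ for $u\in J_x$. By \eqref{regR}, $|i-\sigma(S_i)|\leq\eta N$.

Let $A$ be the integral operator on $L^2[0,1]$ whose kernel equals $R_H(x,y)/(N\Psi(N))$ on $J_x\times J_y$, and let $A^0$ have kernel $|u-v|$. With $\Pi$ the orthogonal projection onto functions of mean zero, put $G:=-\frac12\Pi A\Pi$ and $G^0:=-\frac12\Pi A^0\Pi$. By \eqref{regR}, the kernels of $G$ and $G^0$ are bounded by $C$ and differ by at most $C\eta$.

Differentiating twice shows that $G^0$ inverts the Neumann operator $-d^2/du^2$ on functions of mean zero. Similarly, let $\varphi_0=1,\varphi_1,\dots$ be an orthonormal basis of $L^2(\mu)$ with $(\mathrm{Id}-K_1^H)\varphi_k=a_k\varphi_k$. The spectral formula $MR_H(x,y)=\sum_{k\geq1}(\varphi_k(x)-\varphi_k(y))^2/a_k$ gives
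\[G(u,v)=\sum_{k\geq1}(Ta_k)^{-1}\varphi_k(u)\varphi_k(v).\]
Let $F(\lambda):=\lambda^{-2}e^{-\tau/\lambda}$, with $F(0):=0$, and write $G_u:=G(u,\cdot)$. Then
\[\sum_{k\geq1}e^{-na_k}\varphi_k(u)\varphi_k(v)=\langle G_u,F(G)G_v\rangle,\qquad q_\tau(u,v)-1=\langle G^0_u,F(G^0)G^0_v\rangle.\]
On $[0,\infty)$, both the supremum and the Lipschitz constant of $F$ are at most $C\tau^{-3}$. We now use the classical Hilbert--Schmidt inequality
\[\|F(G)-F(G^0)\|_{\rm HS}\leq\mathrm{Lip}(F)\|G-G^0\|_{\rm HS}.\]
(To check it, note that $\langle e,(F(G)-F(G^0))e'\rangle=(F(\lambda)-F(\lambda'))\langle e,e'\rangle$ when $Ge=\lambda e$ and $G^0e'=\lambda'e'$, and sum the squares over two eigenbases.) It follows that
\begin{equation}\label{ctsllt}
\bigg|\sum_{k\geq0}e^{-na_k}\varphi_k(u)\varphi_k(v)-q_\tau(u,v)\bigg|\leq C\eta\tau^{-3}.
\end{equation}

It remains to pass to discrete time. As $H$ is bipartite, the parity assumption gives $K_n^H(S_i,y)/\mu(y)=2\sum_{k\geq0}(1-a_k)_+^n\varphi_k(S_i)\varphi_k(y)$. For $a>0$, we have $|(1-a)_+^n-e^{-na}|\leq na^2e^{-na}\leq Cn^{-3}a^{-2}$. So replacing $e^{-na_k}$ by $(1-a_k)_+^n$ in \eqref{ctsllt} costs at most
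\[CT^2n^{-3}\|G_u\|_2\|G_v\|_2\leq CT^{-1}\tau^{-3}.\]
To conclude, take $u\in J_{S_i}$ and $v\in J_y$, and use the Lipschitz bound for $q_\tau$.
\end{proof}

\subsection{The probability of a triple collision}

Let $N(n):=6\lceil r_n\log\log n\rceil$.

\begin{proposition}\label{chi}
For $n\geq3$ and $j\geq\sqrt n\log n$,
\[E|\chi_n(0)-4\beta(n)|\leq\beta(n)\eps_n,\qquad E|\chi_n(S_j)-\beta(n)|\leq\beta(n)\eps_n.\]
Furthermore, $\PP(X^1_n\notin S[0,N(n)])\leq\eps_n$.
\end{proposition}
\begin{proof}
We may assume that $n$ is large. Put $N=N(n)$, and suppose first that $(S_i)_{0\leq i\leq N}$ is regular. Then $\tau=n/T$ is of order $(\log\log n)^{-2}$. Thus $e^{-c/\tau}\leq\eps_n$, and powers of $1/\tau$ can be absorbed into $\eps_n$. Proposition \ref{llt}, followed by summation by parts using \eqref{regV}, gives
\[\sum_yK^H_n(S_i,y)^3=\frac{4v_3N}{M^3}\left(\int_0^1q_\tau(i/N,v)^3dv+O(\eps_n)\right).\]
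From now on let $i\in\{0,N/2\}$, and set $\omega_0:=4$ and $\omega_{N/2}:=1$. By \eqref{images}, the integral equals $\omega_i/(4\sqrt3\pi\tau)+O(\eps_n)$. Also $M=v_1N(1+O(\eps_n))$ and $\Psi(N)=2^{1-\alpha}\Psi(n)(1+O(\eps_n))$. Comparing with \eqref{gdef}, we obtain
\begin{equation}\label{chiH}
\sum_yK^H_n(S_i,y)^3=\omega_i\beta(n)(1+O(\eps_n)).
\end{equation}
Proposition \ref{llt} also gives $K_n^H(S_i,y)\leq C/r_n$ and, for $0\leq l\leq N$ and $n\leq m\leq2n$,
\begin{equation}\label{tail}
\sum_{y:\ |\sigma(y)-l|\geq N/12}K^H_m(S_l,y)\leq\eps_n.
\end{equation}
Let $W:=\{S_l:0\leq l\leq N,\ |l-i|\leq N/6\}$, and start the walk on $H$ from $S_i$. If it leaves $W$ by time $n$, it does so at some $S_l$ with $|l-i|>N/6$. By \eqref{tail} and the strong Markov property, its position $y$ at time $2n$ then satisfies $|\sigma(y)-i|\geq N/12$ with conditional probability at least $1/2$. Using \eqref{tail} again, the probability of leaving $W$ by time $n$ is at most $\eps_n$.

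We transfer these estimates to $\cG$. For $x=0$, take $i=0$. For $x=S_j$, note that $j\geq N/2$, and apply the above to the path $(S_{j-N/2+l})_{0\leq l\leq N}$ with $i=N/2$. By Proposition \ref{regular}, and by \eqref{longrange} and its time reversal, with probability $1-\eps_n$ the path in question is regular and every edge of $\cG$ meeting $W$ belongs to $H$. The walks on $\cG$ and $H$ from $x$ can then be coupled until they leave $W$, so
\[\sum_y|K_n(x,y)-K_n^H(x,y)|\leq\eps_n.\]
This proves the last claim. If the event of Proposition \ref{uniform} centred at $x$ also holds, then both kernels are at most $C/r_n$, and \eqref{chiH} yields $|\chi_n(x)-\omega_i\beta(n)|\leq\beta(n)\eps_n$. On the exceptional set, which has probability at most $\eps_n$, we still have $\chi_n(x)\leq C\beta(n)$ unless the event of Proposition \ref{uniform} fails. That failure contributes at most $Cn^{-2}$ to the expectation.
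\end{proof}

The site of a collision is correlated with its surroundings. The next lemma shows that it nevertheless behaves like a typical point of the bulk.

\begin{lemma}\label{seen}
For $t\geq3$, we have $\EE\big[I_t|U_t(X^1_t)-g(t)|\big]\leq\beta(t)g(t)\eps_t$.
\end{lemma}
\begin{proof}
Assume $t$ is large. If $j\geq\sqrt t/\log t$, then Proposition \ref{chi} applies to $\chi_s(S_j)$ for $3\leq s\leq t/(\log t)^4$. Using $\chi_s\leq C/s$ for the other $s$, we get
\begin{equation}\label{Ubulk}
E|U_t(S_j)-g(t)|\leq\sum_{s=3}^t\beta(s)\eps_s+C\log\log t\leq g(t)\eps_t.
\end{equation}
We must bound the mean of $\sum_xK_t(0,x)^3|U_t(x)-g(t)|$. The event $\cU_{0,t}^c$ contributes at most $Ct^{-2}\log t$. On $\cU_{0,t}$, the sum is at most
\[\frac C{r_t^3}\bigg(\frac{g(t)\sqrt t}{\log t}+\sum_{\sqrt t/\log t\leq j\leq N(t)}|U_t(S_j)-g(t)|\bigg)+\frac{Cg(t)}{r_t^2}P^\cG\big(X^1_t\notin S[0,N(t)]\big).\]
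Since $\sqrt t\leq Cr_t$ and $N(t)\leq Cr_t\log\log t$, the result follows from \eqref{Ubulk} and Proposition \ref{chi}.
\end{proof}

\section{Collisions of three independent random walks}\label{3coll}

\subsection{The law of an increment}

Fix integers $3\leq a<b$, and set
\[B:=g(b),\qquad Y:=\frac{Z_b-Z_a}B,\qquad\tilde Y:=\frac{\Gamma_B-\Gamma_{g(a)}}B,\qquad\Theta:=\sum_{s=3}^b|\chi_s(0)-4\beta(s)|.\]
By Proposition \ref{chi}, $E\Theta\leq B\eps_b$.

\begin{proposition}\label{cf}
There is an $\cF_a$-measurable $Q\geq0$, with $\EE Q\leq\eps_b$, such that
\[\left|\EE[e^{\ii\xi Y}\mid\cF_a]-\EE e^{\ii\xi\tilde Y}\right|\leq(|\xi|+\xi^2)Q\qquad\text{for all }\xi\in\mathbb{R}.\]
\end{proposition}
\begin{proof}
Let $z:=e^{\ii\xi/B}$ and $\lambda:=1-z$, so that $\mathrm{Re}\,\lambda\geq0$ and $|\lambda|\leq|\xi|/B$. For $u\in[0,B]$, define
\[h(u):=\frac{(1+\lambda u)^3}{(1+\lambda B)^4},\qquad w(u):=(1+\lambda u)h(u)=1-4\lambda\int_u^Bh.\]
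Since $|1+\lambda u|^2$ is non-decreasing in $u$ and at least $1+|\lambda u|^2$, we have $|h|\leq1$ and $|h'|\leq3/B$, whatever the value of $\xi$. Similarly, $|\partial w/\partial\lambda|\leq4B$ on the half-plane $\mathrm{Re}\,\lambda\geq0$. As $|\lambda+\ii\xi/B|\leq\xi^2/B^2$, \eqref{gammacf} gives
\begin{equation}\label{wclose}
|w(g(a))-\EE e^{\ii\xi\tilde Y}|\leq4\xi^2/B.
\end{equation}

For $a\leq t\leq b$, put
\[h_t:=h(g(t)),\qquad W_t:=\sum_{t<s\leq b}I_sh_s,\qquad\bar W_t:=W_t-4\int_{g(t)}^Bh,\]
and consider $\Phi_t:=z^{Z_t-Z_a}(1-\lambda W_t)$. Then $\Phi_b=e^{\ii\xi Y}$ and $\Phi_a=w(g(a))-\lambda\bar W_a$. Using the two expressions for $w$, we also find
\[\Phi_t-\Phi_{t-1}=\lambda I_tz^{Z_{t-1}-Z_a}(h_t-1+\lambda W_t)=\lambda^2I_tz^{Z_{t-1}-Z_a}(\bar W_t-g(t)h_t).\]
Sum over $t$, and condition the $t$th term on $\cF_t$, to obtain
\begin{align}
\big|\EE[e^{\ii\xi Y}\mid\cF_a]-w(g(a))\big|&\leq\frac{|\xi|}B\big|\EE[\bar W_a\mid\cF_a]\big|\notag\\
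&\quad+\frac{\xi^2}{B^2}\sum_{a<t\leq b}\EE\Big[I_t\big|\EE[\bar W_t\mid\cF_t]-g(t)h_t\big|\ \Big|\ \cF_a\Big].\label{duhamel}
\end{align}

We split the sum defining $W_t$ at $s=2t$. The bounds on $h$ imply that $|\beta(s)h_s-\int_{g(s-1)}^{g(s)}h|\leq Cs^{-2}$. Also $g(2t)-g(t)\leq C$. Hence
\[\bigg|\sum_{2t<s\leq b}\EE[I_s\mid\cF_t]h_s-4\int_{g(t)}^Bh\bigg|\leq\Delta_t+\Theta+C.\]
For the other part, suppose that $I_t=1$, and let $x=X^1_t$ and $E_t:=|U_t(x)-g(t)|$. Then $\EE[I_s\mid\cF_t]=\chi_{s-t}(x)$, and $|h_s-h_t|\leq C/B$ for $t<s\leq2t\wedge b$. So
\[\bigg|\sum_{t<s\leq2t\wedge b}\EE[I_s\mid\cF_t]h_s-g(t)h_t\bigg|\leq C\big(1+E_t+B\one_{\{t>b/2\}}\big).\]
By \eqref{wclose} and \eqref{duhamel}, the required inequality therefore holds with
\begin{align*}
Q&:=\frac CB\big(1+\Delta_a+\Theta+\EE[Z_{2a}-Z_a\mid\cF_a]\big)\\
&\qquad+\frac C{B^2}\sum_{a<t\leq b}\EE\big[I_t\big(1+\Delta_t+\Theta+E_t+B\one_{\{t>b/2\}}\big)\mid\cF_a\big].
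\end{align*}

It remains to bound $\EE Q$. We have $\EE I_t\leq C/t$, so the first line has mean at most $\eps_b$ by Lemma \ref{forget}. In the second line, $\EE Z_b\leq CB$, so the terms $1$ and $B\one_{\{t>b/2\}}$ contribute at most $CB$ to the mean of the sum. The term $\Delta_t$ contributes at most $CB\log\log b$ by Lemma \ref{forget}, and $E_t$ at most $B^2\eps_b$ by Lemma \ref{seen}. Finally, $\Theta$ depends only on $S$, and both $\Theta$ and $U_b(0)$ are at most $C\log b$. By Proposition \ref{uniform}, the term $\Theta$ thus contributes at most
\[E[U_b(0)\Theta]\leq CB\,E\Theta+Cb^{-2}(\log b)^2\leq B^2\eps_b.\qedhere\]
\end{proof}

\begin{lemma}\label{wass}
Let $F$ be the conditional distribution function of $Y$ given $\cF_a$, and $\tilde F$ the distribution function of $\tilde Y$. For some constant $\delta_0\in(0,1)$, not depending on $a$ or $b$,
\[\EE\int_0^\infty|F-\tilde F|\leq CB^{-\delta_0}.\]
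\end{lemma}
\begin{proof}
By Plancherel's theorem and Proposition \ref{cf}, $\|F-\tilde F\|_2^2\leq C(Q^2A^3+A^{-1})$ for every $A\geq1$. When $Q\leq1$, the choice $A=Q^{-1/2}$ gives $\|F-\tilde F\|_2\leq CQ^{1/4}$. Moreover, $(F-\tilde F)_+(x)\leq1-\tilde F(x)\leq Ce^{-x/2}$. By H\"older's inequality,
\[\int_0^\infty(F-\tilde F)_+\leq\int_0^\infty|F-\tilde F|^{1/2}(1-\tilde F)^{1/2}\leq CQ^{1/8},\]
and this bound is trivially true when $Q>1$. Since $|F-\tilde F|=2(F-\tilde F)_++\tilde F-F$, the expectation in the statement is at most $C(\EE Q)^{1/8}+\EE Y-\EE\tilde Y$. To finish, note that $\EE\tilde Y=4(B-g(a))/B$, so $\EE Y-\EE\tilde Y\leq(E\Theta+C)/B\leq\eps_b$.
\end{proof}

\subsection{The coupling}

We couple successive increments through their conditional laws, following an idea of Berkes and Philipp \cite{BP}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $p:=4/\delta_0$, and let $n_k$ be the least integer with $g(n_k)\geq k^p$. We consider only $k\geq k_0$, with $k_0$ large. Then $n_k$ is strictly increasing and $g(n_k)=k^p+O(1)$. For $k>k_0$, let $Y_k,F_k,\tilde F_k$ be the objects above with $a=n_{k-1}$ and $b=n_k$.

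Let $(\zeta_k)$ be uniform variables on $[0,1]$, independent of each other and of everything else, and set
\[\zeta_k':=F_k(Y_k-)+\zeta_k\big(F_k(Y_k)-F_k(Y_k-)\big).\]
Conditionally on $\cF_{n_{k-1}}$ and $(\zeta_j)_{j<k}$, the variable $\zeta'_k$ is uniform and $Y_k=F_k^{-1}(\zeta'_k)$. In particular, the $\zeta_k'$ are independent of each other and of $S$. Using further independent randomness, we can therefore construct a copy of $\Gamma$, independent of $S$, with
\[\Gamma_{g(n_k)}-\Gamma_{g(n_{k-1})}=g(n_k)\tilde F_k^{-1}(\zeta'_k),\qquad k>k_0.\]
Let $e_k$ be the difference between this increment and $Z_{n_k}-Z_{n_{k-1}}$. By Lemma \ref{wass},
\[\EE|e_k|=g(n_k)\,\EE\int_0^\infty|F_k-\tilde F_k|\leq Ck^{p-4}.\]
So, almost-surely, $\sum_k|e_k|k^{2-p}<\infty$, and hence $|Z_{n_k}-\Gamma_{g(n_k)}|=O(k^{p-2})$. For $n_k\leq n\leq n_{k+1}$, it follows that
\[\Gamma_{g(n_k)}-O(k^{p-2})\leq Z_n\leq\Gamma_{g(n_{k+1})}+O(k^{p-2}).\]
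As $g(n_{k+1})-g(n_k)=O(k^{p-1})$, the theorem holds with any $\delta\in(0,1/p)$.
\end{proof}

\subsection{Limit law and integral tests}

The process $\Lambda_\tau:=e^{-\tau}\Gamma_{e^\tau}$ is stationary. It decays exponentially at rate $1$, and makes standard exponential jumps at rate $4$. Let $\Lambda_k^+$ and $\Lambda_k^-$ be its supremum and infimum over $[k,k+1]$.

\begin{lemma}\label{tests}
Let $y_k\geq0$. If $y_k\to\infty$, then $\PP(\Lambda_k^+>y_k\text{ infinitely often})$ is $0$ or $1$, according as $\sum_ky_k^4e^{-y_k}$ converges or diverges. If $y_k\to0$, the same is true of $\PP(\Lambda_k^-<y_k\text{ infinitely often})$.
\end{lemma}
\begin{proof}
For $\tau\geq0$, put $\tilde\Lambda_\tau:=e^{-\tau}(\Gamma_{e^\tau}-\Gamma_1)\leq\Lambda_\tau$. By \eqref{gammacf}, this is distributed as a sum of four independent variables, each equal to $0$ with probability $e^{-\tau}$ and otherwise standard exponential.

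Let $y\geq2$. If $\Lambda^+_0>y$, then $\Lambda_{j/y}>ye^{-1/y}\geq y-1$ for some integer $0\leq j\leq\lceil y\rceil$. Hence $\PP(\Lambda_0^+>y)\leq Cy^4e^{-y}$, which settles the convergent case of the first claim.

For the divergent case, note that the time spent by $\tilde\Lambda$ above $y$ during $[0,1]$ has mean at least $cy^3e^{-y}$. Let $\tau_0$ be the time at which $\tilde\Lambda$ first exceeds $y$. Given $\tau_0$, the variable $\tilde\Lambda_{\tau_0+\tau}$ has the law of $e^{-\tau}(y+\mathsf{e})+\tilde\Lambda_\tau$, where the overshoot $\mathsf{e}$ is an independent standard exponential variable. For $\tau\leq1$, this exceeds $y$ with probability at most $\PP(\mathsf{e}+\Gamma_1>y\tau/2)$, and the integral of this bound over $\tau$ is at most $10/y$. Consequently $\PP(\tau_0\leq1)\geq cy^4e^{-y}$. The corresponding events for the intervals $[k,k+1]$ are independent, so the second Borel--Cantelli lemma applies.

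Now let $y_k\to0$. Since $\Lambda^-_k\geq\Lambda_k/e$, we have $\PP(\Lambda_k^-<y_k)\leq Cy_k^4$, which settles the convergent case. In the divergent case we may discard the indices with $y_k<1/k$. The events $A_k:=\{\Lambda_k<y_k/2\}$ satisfy $\PP(A_k)\geq cy_k^4$ for large $k$, and for $j<k$,
\[\PP(A_j\cap A_k)\leq\PP(A_j)\PP(\tilde\Lambda_{k-j}<y_k)\leq\PP(A_j)(e^{j-k}+y_k)^4\leq C\PP(A_j)\big(e^{j-k}+\PP(A_k)\big).\]
By the Kochen--Stone lemma, $\liminf\Lambda_k/y_k\leq1/2$ with positive probability. Since $e^{-k}/y_k\to0$, this is a tail event for the increments of $\Gamma$, and so it has probability one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For almost every $S$, conditionally on $S$, the process $\Gamma$ keeps its law and the conclusion of Theorem \ref{main} holds almost-surely. We work under this conditional law.

(a) Since $g(\lfloor n^t\rfloor)\sim t^\alpha g(n)$ and $\EE|\Gamma_v-\Gamma_u|=4|v-u|$, Theorem \ref{main} shows that $(Z_{\lfloor n^t\rfloor}-\Gamma_{t^\alpha g(n)})/g(n)\to0$ in probability. The first claim follows by scaling. By Proposition \ref{chi}, $\sum_{s\geq3}|\chi_s(0)-4\beta(s)|/g(s)$ has finite mean, so the second claim follows from Kronecker's lemma.

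(b), (c) Let $z_k^+$ and $z_k^-$ be the maximum and minimum of $Z_n/g(n)$ over those $n$ with $\log g(n)\in[k,k+1]$. By Lemma \ref{tests}, $\Lambda_k^+\leq k$ eventually. Apply Theorem \ref{main} at each such $n$ and also, for each $\tau\in[k,k+1]$, at integers $n$ with $g(n)=e^\tau(1\pm2e^{-\delta\tau})+O(1)$. This shows that eventually
\begin{align*}
z_k^+&\leq\max_{|j-k|\leq1}\Lambda_j^++1/k,&\Lambda_k^+&\leq\max_{|j-k|\leq1}z_j^++1/k,\\
z_k^-&\geq\min_{|j-k|\leq1}\Lambda_j^--1/k,&\Lambda_k^-&\geq\min_{|j-k|\leq1}z_j^--1/k.
\end{align*}
Let $x_k:=\phi(g^{-1}(e^k))$. The substitution $\tau=\log g(t)$ and monotonicity show that $J(\phi)<\infty$ if and only if $\sum_kx_k^4e^{-x_k}<\infty$. For (b), apply Lemma \ref{tests} with $y_k=x_{k-1}-1$ if this series converges, and with $y_k=x_{k+2}+1$ if it diverges. For (c), use $y_k=x_{k-1}+2/k$ and $y_k=(x_{k+2}-1/k)_+$, respectively. None of these changes affects the convergence of the series, and the four inequalities transfer the conclusions from $\Lambda$ to $Z$.
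\end{proof}

\section{Collisions of two independent random walks}\label{2coll}

In this section $d=3$. We will apply the following criterion of Barlow, Peres and Sousi \cite[Theorem 3.1]{BPS}. Suppose that a recurrent graph is exhausted by an increasing sequence of finite sets $B_m$, and that $\max_{x\in B_m}R(x,B_m^c)/R(0,B_m^c)$ is bounded in $m$. Then two independent walks from $0$ almost-surely meet infinitely often.

We do not need to know how fast the resistance grows. It is enough to find infinitely many scales at which
\[R_m^*:=\max_{0\leq i\leq m}R_{\cG_{0,m}}(S_i,S_m)\]
is comparable to $R_m$.

\begin{lemma}\label{scales}
There exist an integer $L\geq2$ and a constant $C_1$ such that, for infinitely many $k$,
\[\|R^*_{L^{k-l}}\|_3\leq C_1L^{-2l/5}ER_{L^k}\qquad\text{for all }0\leq l\leq k.\]
\end{lemma}
\begin{proof}
Dividing the path into $L$ blocks shows that $R^*_{Lm}$ is at most the maximum of $L$ copies of $R_m^*$ plus the sum of $L$ independent copies of $R_m$. Rosenthal's inequality for non-negative variables bounds the $L^3$ norm of this sum by $C(L^{1/3}\|R_m\|_3+LER_m)$. Since $R_m\leq R_m^*$, there is thus an absolute constant $C_0$ such that
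\begin{equation}\label{recursion}
\|R^*_{Lm}\|_3\leq C_0L^{1/3}\|R_m^*\|_3+C_0LER_m.
\end{equation}
Fix $L$ with $C_0L^{1/3}\leq\frac12L^{2/5}$, and let $b_k:=\|R^*_{L^k}\|_3$. By \eqref{cutlower}, $L^{-2k/5}b_k\to\infty$. So, for infinitely many $k$, we have $b_j\leq L^{-2(k+1-j)/5}b_{k+1}$ for all $j\leq k$. For such $k$, \eqref{recursion} gives $b_{k+1}\leq\frac12b_{k+1}+C_0LER_{L^k}$. The lemma follows with $C_1=2C_0L$.
\end{proof}

Write $\varrho_m(x):=R_\cG(x,S[m,\infty))$, which is non-decreasing in $m$ and vanishes on $S[m,\infty)$.

\begin{proposition}\label{positive}
There are constants $A,q>0$ such that, for infinitely many $m$,
\[P\Big(\varrho_m(0)\geq\tfrac14ER_m,\ \max_x\varrho_m(x)\leq A\,ER_m\Big)\geq q.\]
\end{proposition}
\begin{proof}
Let $m=L^k$, with $k$ large and as in Lemma \ref{scales}, and put $p_0:=1/(16C_1^2)$. For an integer $l\geq1$, set $m':=(1-L^{-l})m$. Consider the following events:
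\begin{enumerate}
\item[(i)] $R_m\geq\frac12ER_m$;
\item[(ii)] $R_m^*\leq A\,ER_m$;
\item[(iii)] $R_{\cG_{m',m}}(S_i,S_m)\leq\frac18ER_m$ for all $m'\leq i\leq m$;
\item[(iv)] $S[0,m']\subseteq S_m+\sqrt m\,\mathcal{O}$, where $\mathcal{O}:=\{x\in\mathbb{R}^3:|x|<1/\theta,\ x_1^2+x_2^2>\theta^2\}$.
\end{enumerate}
By Lemma \ref{scales} and the Paley--Zygmund inequality, (i) has probability at least $4p_0$. By the same lemma and Markov's inequality, we can fix $A$ and $l$ so that (ii) and (iii) each fail with probability at most $p_0$. Planar Brownian motion does not return to its starting point. So, by Donsker's theorem for the reversed path, we can next fix $\theta>0$ so that (iv) fails with probability at most $p_0$ for large $m$. All four events then hold with probability at least $p_0$.

Independently of these events, $S[m,\infty)$ avoids $S_m+\sqrt m\,\mathcal{O}$ with probability bounded away from zero. Indeed, by Donsker's theorem, the walk has probability bounded below of travelling a distance $C\sqrt m/\theta$ from $S_m$ while staying within $\theta\sqrt m$ of the vertical line through $S_m$. If $C$ is large, then with probability at least $1/2$ it never returns to within $\sqrt m/\theta$ of $S_m$ \cite[Proposition 1.5.10]{Law}.

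Suppose that all of this occurs. By (ii), $\max_x\varrho_m(x)\leq R_m^*\leq A\,ER_m$. Let $f$ be the voltage \eqref{voltage} on $\cG_{0,m}$ with $a=0$ and $z=S_m$. By (i) and (iii), $f\leq R_m/4$ on $S[m',m]$. Since $S[0,m']\cap S[m,\infty)=\emptyset$, the function $(f-R_m/4)_+$, extended by zero to $\cG$, vanishes on $S[m,\infty)$. It equals $3R_m/4$ at $0$, and its energy is at most $R_m$. Hence $\varrho_m(0)\geq\frac9{16}R_m\geq\frac14ER_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Proposition \ref{positive}, \eqref{cutlower} and Fatou's lemma, the event
\[\mathcal{A}:=\left\{\varrho_m(0)\to\infty,\quad\liminf_{m\to\infty}\frac{\max_x\varrho_m(x)}{\varrho_m(0)}<\infty\right\}\]
has probability at least $q$. We claim that it is a tail event for the increments of $S$. Fix $j$, and for $m\geq j$ let $\varrho_m'(x)$ be the resistance from $x$ to $S[m,\infty)$ in $\cG_{j,\infty}$. Let $D$ be the diameter of the finite set $S[0,j]\cap S[j,\infty)$ for the graph distance of $\cG_{j,\infty}$. Extend a function $f$ on $\cG_{j,\infty}$ to $\cG$ by giving it the value $f(S_j)$ at the new vertices. There are at most $j$ new edges, and each adds at most $D\cE_{\cG_{j,\infty}}(f)$ to the energy. Therefore
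\[\varrho_m(x)\leq\varrho'_m(x)\leq(1+jD)\varrho_m(x),\qquad x\in S[j,\infty).\]
Moreover, $|\varrho_m(x)-\varrho_m(S_j)|\leq j$ for $x\in S[0,j]$. So $\mathcal{A}$ holds for $S$ if and only if it holds for $(S_{j+i}-S_j)_{i\geq0}$. This proves the claim, and Kolmogorov's zero-one law gives $P(\mathcal{A})=1$.

The finite sets $B_m:=V(\cG)\setminus S[m,\infty)$ increase to $V(\cG)$, because $S$ is transient. On $\mathcal{A}$, the first condition shows that $\cG$ is recurrent, and the second shows that a subsequence of $(B_m)$ satisfies the criterion of \cite{BPS}.
\end{proof}

\end{document}
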